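\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Coinvariants of Lattice VOAs and Divisors of a Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Loktev and Tipunin proved that the coinvariants of a rank one
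lattice vertex operator algebra keep their dimension when the marked
points collide, and expressed their characters both through
$q$-supernomial coefficients and as fermionic sums. We give a short
proof of these results. Each charge component of the coinvariants is
the coordinate ring of a scheme of monic polynomials. Taylor's formula
bounds this ring from above, and its evident points bound it from
below. The fermionic formula needs only the $q$-Pascal rule.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the coinvariants of a rank one lattice
vertex operator algebra (VOA) at points of the line that are allowed
to collide.

Conformal blocks are attached to distinct points of a curve, but they
can be assembled into a space that makes sense on the diagonals too.
One places a module at infinity and divides it by the image of those
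modes whose test functions vanish to prescribed orders at
$t_1,\dots,t_\ell$. For distinct points the Verlinde rule gives the
dimension of the quotient.

Two questions arise. The first is whether the dimension jumps when
points collide. The second is to find the character of the quotient
when all the points are at the origin, where it becomes graded. For
$\widehat{sl}_2$ they were studied in \cite{FKLMM}. For rank one
lattice VOAs both were answered by Feigin, Loktev and Tipunin
\cite[Theorems~6.1 and~6.3]{FLT}: the dimension does not jump, and the
character is given by a fermionic sum and also by a sum of the
$q$-supernomial coefficients of \cite{SW}. We prove these statements
in full as Theorems~\ref{th:dim} and~\ref{th:char}.

The proof in \cite{FLT}, which is the only one we know, obtains a
lower bound from the factorization of conformal blocks. For the upper
bound it degenerates the algebra repeatedly and computes the
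coinvariants of an auxiliary algebra by correlation functions (see
\cite{FT} for a later use of this technique). The bounds are matched,
after a spectral flow, by a polynomial identity that rests on
summation formulas of Saalsch\"utz and Vandermonde type.

None of these steps is needed below. We observe that in each Fock
component the subspace to be divided out is an ideal. The quotient is
the ring generated by the coefficients of a monic polynomial $g$
subject to
\[
  g\mid Q_p,\qquad g\mid Q_k\,g^{(k)}\quad(1\le k<p),
\]
where the $Q_k$ are fixed polynomials with roots among
$t_1,\dots,t_\ell$. Both questions are answered by dividing this ring
by the constant term of $g$. The fermionic sum becomes a separate
combinatorial matter. We show that it obeys the recursion of the
supernomials, by a descending induction in which the multiplicities
are allowed to equal $-1$.

Several ingredients are borrowed. The Fock realization, which is the
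only fact about VOAs that we use, goes back to \cite{FK}; see
\cite{K}. Bounding a graded ring from above by a recursion and from
below by a finite set of points is the method of Garsia and Procesi
\cite{GP}. Closest to our Section~\ref{sec:ineq} is the work of
B.~Feigin and E.~Feigin \cite{FF}, who treat a different commutative
algebra, the $sl_2$ fusion product, by a two-term recursion on the
largest factor and arrive at the supernomials. A geometric relation
between Fock modules and finite schemes appears in \cite{Z}. The
recursions \eqref{eq:Srec} and \eqref{eq:chirec} occur in \cite{FLT},
and \eqref{eq:Qsys} is a form of the $sl_2$ $Q$-system (see
\cite{SW,HKOTY}). We prove all three again.

Section~\ref{sec:voa} fixes the modules and the coinvariants.
Section~\ref{sec:rings} identifies the coinvariants with rings, and
Section~\ref{sec:ineq} computes these rings. Section~\ref{sec:comb},
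which involves no VOAs, evaluates the fermionic sum. The main theorems
are stated and deduced in Section~\ref{sec:main}.

Throughout, $p\ge1$ is a fixed integer and $\qbin{n}{k}$ is the
Gaussian binomial, equal to zero unless $0\le k\le n$. The standard
basis of $\Z^p$ is $\be_1,\dots,\be_p$, and $\be_0=0$. For
$\bL\in\Z^p$ and $k\ge0$ put
\[
  \nu_k(\bL)=\sum_{l=1}^p\min(k,l)\,L_l,\qquad |\bL|=\nu_p(\bL).
\]
The vector $\bL$ is recovered from these numbers by
\begin{equation}\label{eq:inv}
  L_k=2\nu_k-\nu_{k-1}-\nu_{k+1}\quad(k<p),\qquad L_p=\nu_p-\nu_{p-1}.
\end{equation}
We say that $\bL$ has \emph{height at most $k$} if $L_l=0$ for $l>k$.
Inequalities such as $\bL\ge-1$ are componentwise.

\section{Lattice VOAs and their coinvariants}\label{sec:voa}

\subsection{}
Let $\Lambda=\C[h_1,h_2,\dots]$ with $\deg h_n=n$. Set
\[
  E(x)=\exp\sum_{n\ge1}\frac{h_n}{n}\,x^{-n},\qquad
  \tau_x(h_n)=h_n-p\,x^n,
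\]
and extend $\tau_x$ to a $\C[x]$-algebra automorphism of $\Lambda[x]$.
Applying it to the coefficients of $E(y)$ gives
\begin{equation}\label{eq:tauE}
  \tau_xE(y)=(1-x/y)^p\,E(y).
\end{equation}
For $s\in\Z$ let $M_s=\Lambda\ket{s}$ be a copy of $\Lambda$, and let
$M=\bigoplus_sM_s$. The VOA of the lattice $\Z\alpha$ with
$\langle\alpha,\alpha\rangle=p$ is generated by two fields
$V(\pm\alpha,w)$. Its irreducible modules are
$\I_r=\bigoplus_{s\equiv r\bmod p}M_s$ for $0\le r<p$, with the action
\[
  V(\pm\alpha,w)\,\xi\ket{s\pm p}
  =w^{\mp s-p}\,E(1/w)^{\pm1}\,\tau_{1/w}^{\pm1}(\xi)\ket{s},
  \qquad \xi\in\Lambda.
\]
The Verlinde product is $\I_r\cdot\I_{r'}=\I_{r+r'}$, with indices
modulo $p$. Characters are normalized as in \cite{FLT}: a homogeneous
vector $\xi\ket{s}$ contributes
\begin{equation}\label{eq:weight}
  z^{-s/p}\,q^{\frac{s(s-p+2)}{2p}+\deg\xi}.
\end{equation}

The module $\I_r^*$ at infinity is $\I_r$ with the direction of the
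modes reversed. The generating fields act on it by
$G^\pm(x)=x^{-p}V(\pm\alpha,1/x)$, that is,
\begin{equation}\label{eq:G}
  G^\pm(x)\,\xi\ket{s\pm p}
  =x^{\pm s}\,E(x)^{\pm1}\,\tau_x^{\pm1}(\xi)\ket{s}.
\end{equation}
(One can also define $\I_r^*$ by transposition. This changes a sign,
and Remark~\ref{rem:conv} covers that convention.) The powers of $x$
in \eqref{eq:G} are bounded above, so $\res_x\phi(x)G^\pm(x)$ is an
operator on $M$ for each $\phi\in\C((x^{-1}))$. Here $\res_x$ is the
coefficient of $x^{-1}$. Rational functions of one variable are always
expanded at infinity.

\subsection{}
Let $I=\{+,-,1,\dots,p-1\}$. For
$\bN=(N_+,N_-;N_1,\dots,N_{p-1})\in\Z^I$ put $N_p=N_++N_-$. (Our $N_k$
is called $N_{k-1}$ in \cite{FLT}.) We attach to $\bN$ the unique
$\bL\in\Z^p$ with
\[
  N_k=\nu_k(\bL),\qquad 1\le k\le p.
\]
For $0\le i\le p$ and $j\in\Z$, the \emph{elementary} vector
$\bN^{i,j}$ has $N_+=i-j$, $N_-=j$ and $N_k=\min(k,i)$. Its $\bL$ is
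$\be_i$. Hence $\bN$ is a sum of elementary vectors exactly when
$\bL\ge0$.

Fix elementary vectors $\bN^\beta=\bN^{i_\beta,j_\beta}$,
$1\le\beta\le\ell$, with sum $\bN$, and arbitrary points
$\bt=(t_1,\dots,t_\ell)\in\C^\ell$. Put
\[
  Q_b(x)=\prod_{\beta=1}^\ell(x-t_\beta)^{N^\beta_b},
  \qquad b\in I\cup\{p\}.
\]
Then $Q_1\mid Q_2\mid\dots\mid Q_p$ are polynomials, and
$Q_+Q_-=Q_p$. Following \cite[Sec.~3.1]{FLT}, let $W(\bt)$ be the span
of the operators
\begin{gather}
  \res_x\,\psi(x)\,Q_\pm(x)\,G^\pm(x),\label{eq:Wpm}\\
  \res_x\res_y\,\psi(x,y)\,(x-y)^{p-1-k}\,
  \frac{Q_k(x)\,Q_-(y)}{Q_-(x)}\,[G^+(x),G^-(y)],
  \qquad 1\le k<p,\label{eq:W0}
\end{gather}
where $\psi$ runs over polynomials with complex coefficients and
$[X,Y]=XY-(-1)^pYX$. The space of \emph{coinvariants} is
\[
  \I_r[W(\bt)]=\I_r^*/W(\bt)\,\I_r^*.
\]
For $\bt=0$ we have $Q_b=x^{N_b}$. In this case we write $W(\bN)$ for
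$W(\bt)$, and the coinvariants inherit the
bigrading~\eqref{eq:weight}.

\section{Coinvariants and divisors}\label{sec:rings}

For $a\ge0$ let $g=x^a+c_1x^{a-1}+\dots+c_a$ be the generic monic
polynomial, with $\deg c_n=n$. Let $R_a(\bt)$ be the quotient of
$\C[c_1,\dots,c_a]$ by the relations
\begin{equation}\label{eq:R}
  g\mid Q_p,\qquad g\mid Q_k\,g^{(k)}\quad(1\le k<p).
\end{equation}
A relation $g\mid f$ means that all coefficients of the remainder of
$f$ modulo $g$ are set to zero. For $a<0$ put $R_a(\bt)=0$. For
example, if $\bt=0$ and $\bL=n\be_1$, then \eqref{eq:R} reduces to
$g\mid x^n$, the usual presentation of the cohomology of a
Grassmannian.

\begin{Prop}\label{prop:rings}
The subspace $W(\bt)M$ is a direct sum $\bigoplus_sJ_s\ket{s}$, where
each $J_s$ is an ideal of $\Lambda$ and
\[
  \Lambda/J_s\cong R_{N_--s}(\bt).
\]
For $\bt=0$ this isomorphism preserves degrees.
\end{Prop}

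\begin{proof}
Each operator \eqref{eq:Wpm}, \eqref{eq:W0} shifts $s$ by a fixed
amount, so the image splits over $s$. Fix $s$, put $a=N_--s$, and
define the series
\[
  g(x)=Q_-(x)\,x^{-s}E(x)^{-1}=x^a+c_1x^{a-1}+c_2x^{a-2}+\cdots .
\]
Here $c_n$ is $-h_n/n$ plus a polynomial in $h_1,\dots,h_{n-1}$, so
$\Lambda=\C[c_1,c_2,\dots]$. If $\bt=0$, then $c_n$ is homogeneous of
degree $n$. For $f\in\Lambda((x^{-1}))$ put
\[
  \langle f\rangle=\{\res_x\eta f:\ \eta\in\Lambda[x]\}.
\]
This is the ideal generated by the coefficients of the negative powers
of $x$ in~$f$.

By \eqref{eq:G}, the operators \eqref{eq:Wpm} send $\xi\ket{s-p}$ and
$\xi\ket{s+p}$, respectively, to
\[
  \res_x\psi\,\tau_x^{-1}(\xi)\,g\;\ket{s}
  \qquad\text{and}\qquad
  \res_x\psi\,\tau_x(\xi)\,\frac{Q_p}{g}\;\ket{s}.
\]
Since $\tau_x$ is an automorphism, the products
$\psi\,\tau_x^{\pm1}(\xi)$ span $\Lambda[x]$ for either sign. So these
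operators contribute $\langle g\rangle+\langle Q_p/g\rangle$ to $J_s$.

Now consider \eqref{eq:W0}. By \eqref{eq:G} and \eqref{eq:tauE}, the
vectors $G^+(x)G^-(y)\xi\ket{s}$ and $(-1)^pG^-(y)G^+(x)\xi\ket{s}$
are both equal to
\[
  (y-x)^{-p}\,\Bigl(\frac xy\Bigr)^{s}\,\frac{E(x)}{E(y)}\;
  \tau_x\tau_y^{-1}(\xi)\ket{s},
\]
with $(y-x)^{-p}$ expanded for $|y|>|x|$ in the first case and for
$|x|>|y|$ in the second. If $\delta_k$ is the difference of these two
expansions of $(y-x)^{-k-1}$, then
$\res_yY\delta_k=\frac1{k!}\partial_y^kY|_{y=x}$ for every series $Y$
whose powers of $x$ and $y$ are bounded above. Therefore, up to sign,
\eqref{eq:W0} sends $\xi\ket{s}$ to
\[
  \res_x\,\frac{Q_k(x)}{g(x)}\cdot\frac1{k!}\,\partial_y^k
  \Bigl[\psi(x,y)\,\tau_x\tau_y^{-1}(\xi)\,g(y)\Bigr]_{y=x}\ket{s}.
\]
As before, the products $\psi\,\tau_x\tau_y^{-1}(\xi)$ span
$\Lambda[x,y]$. We may thus replace them by $\eta(x)(y-x)^n$ with
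$\eta\in\Lambda[x]$ and $n\ge0$. For $n>k$ the result is zero, and for
$n=k-j$ we obtain the ideal $\langle Q_kg^{(j)}/g\rangle$. This ideal
is zero for $j=0$. For $1\le j\le k$ it lies in
$\langle Q_jg^{(j)}/g\rangle$, because $Q_j\mid Q_k$. Altogether
\[
  J_s=\langle g\rangle+\langle Q_p/g\rangle
      +\sum_{k=1}^{p-1}\langle Q_kg^{(k)}/g\rangle .
\]
If $a<0$, then $1\in\langle g\rangle$. If $a\ge0$, then modulo
$\langle g\rangle$ the series $g$ is the generic monic polynomial of
degree $a$. For a polynomial $f$, the series $f/g$ has no negative
powers exactly when $g\mid f$. So the remaining summands
impose~\eqref{eq:R}.
\end{proof}

\section{Taylor's formula and the two bounds}\label{sec:ineq}

\subsection{}
For $\bL\ge0$ and $a\in\Z$, the $q$-supernomial coefficient of
\cite{SW}, indexed as in \cite{FLT}, is
\[
  S(\bL,a)=\sum_{n_1+\dots+n_p=a}
  q^{\sum_{i=2}^pn_{i-1}(L_i+\dots+L_p-n_i)}
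  \qbin{L_p}{n_p}\qbin{L_{p-1}+n_p}{n_{p-1}}\cdots\qbin{L_1+n_2}{n_1}.
\]

\begin{Lemma}\label{lem:S}
We have $S(0,a)=\delta_{a,0}$. If $\bL\ge0$ has height at most $k$,
where $1\le k\le p$, then
\begin{equation}\label{eq:Srec}
  S(\bL+\be_k,a)=S(\bL+\be_{k-1},a-1)+q^aS(\bL,a).
\end{equation}
\end{Lemma}

\begin{proof}
The first claim is clear. In \eqref{eq:Srec} only terms with $n_l=0$
for all $l>k$ contribute. On the left substitute
$\qbin{L_k+1}{n_k}=\qbin{L_k}{n_k-1}+q^{n_k}\qbin{L_k}{n_k}$. After
the shift $n_k\mapsto n_k+1$, the first part is
$S(\bL+\be_{k-1},a-1)$. Raising $L_k$ by one adds $a-n_k$ to the
exponent of $q$, so the second part is $q^aS(\bL,a)$.
\end{proof}

These rules determine $S$ by induction on $|\bL|$. At $q=1$ they are
also satisfied by the coefficient of $y^a$ in
$\prod_l(1+y+\dots+y^l)^{L_l}$. Hence
\begin{equation}\label{eq:count}
  S(\bL,a)\big|_{q=1}=
  \#\Bigl\{(m_1,\dots,m_\ell):\ 0\le m_\beta\le i_\beta,\
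  \sum_\beta m_\beta=a\Bigr\}.
\end{equation}

\subsection{}
The graded ring $R_a(0)$ depends only on $\bL$ and $a$. We denote it
by $R(\bL,a)$ and its Hilbert series by $\ch R(\bL,a)$. Its relations
are
\[
  g\mid x^{|\bL|},\qquad g\mid x^{\nu_j(\bL)}g^{(j)}\quad(j\ge1),
\]
since those with $j\ge p$ follow from the first one.

\begin{Prop}\label{prop:upper}
For $\bL\ge0$ we have $\ch R(\bL,a)\le S(\bL,a)$ coefficientwise.
\end{Prop}

\begin{proof}
Equality holds if $a\le0$ or $\bL=0$. Let $\bL\ge0$ have height at
most $k$, and let $a\ge1$. Put $R=R(\bL+\be_k,a)$ and $c=c_a=g(0)$. By
\eqref{eq:Srec} and induction, it suffices to prove that
\[
  \ch R/cR\le\ch R(\bL+\be_{k-1},a-1),\qquad
  \ch cR\le q^a\ch R(\bL,a).
\]
Write $\nu_j=\nu_j(\bL)$. This sequence is nondecreasing and equals
$|\bL|$ for $j\ge k$. In $R[x]$ we have
\begin{equation}\label{eq:rel}
  g\mid x^{|\bL|+k},\qquad g\mid x^{\nu_j+j}g^{(j)}\quad(j\ge1).
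\end{equation}
Indeed, for $j\le k$ the second relation is a defining one, and for
$j>k$ it follows from the first.

Modulo $c$ we have $g=xf$, where $f$ is monic of degree $a-1$, and
$g^{(j)}=xf^{(j)}+jf^{(j-1)}$. Cancelling $x$ in \eqref{eq:rel} gives
\[
  f\mid x^{|\bL|+k-1},\qquad
  f\mid x^{\nu_j+j}f^{(j)}+j\,x^{\nu_j+j-1}f^{(j-1)}.
\]
Since $\nu_j\ge\nu_{j-1}$, induction on $j$ yields
$f\mid x^{\nu_j+j}f^{(j)}$. The number $\nu_j(\bL+\be_{k-1})$ is
$\nu_j+j$ for $j<k$ and $|\bL|+k-1$ for $j\ge k$. So $f$ satisfies all
the relations of $R(\bL+\be_{k-1},a-1)$. Its coefficients generate
$R/cR$, and the first inequality follows.

For the second, compute $g(0)$ by Taylor's formula at the point $x$:
\[
  c\equiv\sum_{j\ge1}\frac{(-1)^j}{j!}\,x^jg^{(j)}(x)\pmod g .
\]
After multiplication by $x^{|\bL|}$, the $j$-th term is a multiple of
$x^{\nu_j+j}g^{(j)}$. After multiplication by $x^{\nu_i}g^{(i)}$, it
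is a multiple of $x^{\nu_l+l}g^{(l)}$ with $l=\min(i,j)$. By
\eqref{eq:rel}, therefore,
\[
  g\mid c\,x^{|\bL|},\qquad g\mid c\,x^{\nu_i}g^{(i)}\quad(i\ge1).
\]
Taking the remainder modulo $g$ is $R$-linear, so $c$ annihilates in
$R$ every generator of the ideal defining $R(\bL,a)$. Thus $cR$ is a
cyclic $R(\bL,a)$-module generated in degree~$a$.
\end{proof}

\subsection{}
Let $\mathcal R_a$ be defined by \eqref{eq:R} with $t_1,\dots,t_\ell$
taken as indeterminates of degree one. It is a graded
$\C[t_1,\dots,t_\ell]$-algebra whose fibre at $\bt$ is $R_a(\bt)$.

\begin{Prop}\label{prop:free}
We have $\ch R(\bL,a)=S(\bL,a)$. The module $\mathcal R_a$ is free
over $\C[t_1,\dots,t_\ell]$ of rank $D=S(\bL,a)|_{q=1}$.
\end{Prop}

\begin{proof}
Lift a homogeneous basis of $R(\bL,a)$ to homogeneous elements
$v_1,\dots,v_{D'}$ of $\mathcal R_a$. By induction on the degree they
generate this module, and $D'\le D$ by Proposition~\ref{prop:upper}.

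Let the $t_\beta$ be distinct complex numbers. For each tuple in
\eqref{eq:count}, the polynomial $g=\prod_\beta(x-t_\beta)^{m_\beta}$
satisfies \eqref{eq:R}. Indeed, $g$ divides $Q_p$, and the pole of
$g^{(k)}/g$ at $t_\beta$ has order at most
$\min(k,m_\beta)\le\min(k,i_\beta)$. This gives $D$ distinct
homomorphisms $R_a(\bt)\to\C$, so $\dim R_a(\bt)\ge D$.

Hence $D'=D$, and Proposition~\ref{prop:upper} is an equality.
Moreover, the $v_i$ form a basis of each fibre with distinct
$t_\beta$. The coefficients of a relation among the $v_i$ then vanish
on a dense subset of $\C^\ell$, so they are zero.
\end{proof}

\section{Combinatorics of the fermionic sum}\label{sec:comb}

\subsection{}
For integers $P$ and $n$ put
\[
  \qbin{P+n}{n}^+=B(P,n)=
  \begin{cases}
    \displaystyle\prod_{i=1}^P\frac{1-q^{n+i}}{1-q^i},&P\ge0,\\[2mm]
    0,&P<0.
  \end{cases}
\]
This is the extended binomial of \cite[Sec.~5.1]{FLT}, written as a
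product. Directly from the definition,
\begin{equation}\label{eq:pascal}
  B(P,n)=B(P-1,n)+q^PB(P,n-1)\qquad\text{for all }P,n\in\Z.
\end{equation}
Let $\bu=(1,-1;0,\dots,0)\in\Z^I$, and let $A$ be the symmetric
$I\times I$ matrix with
\[
  A_{++}=A_{--}=p,\qquad A_{+-}=0,\qquad A_{\pm,k}=k,\qquad
  A_{kl}=2\min(k,l).
\]
For $\bN\in\Z^I$ and $m\in\Z$ define
\begin{equation}\label{eq:chi}
  \chi_m(\bN)=\sum_{\substack{\bn\in\Z^I\\ n_+-n_-=m}}
  q^{\frac12\bn A\cdot\bn}\prod_{b\in I}B(P_b,n_b),
  \qquad P_b=(\bN-\bn A)_b .
\end{equation}

\begin{Thm}\label{th:ferm}
If $\bL\ge0$, then $\chi_m(\bN)=q^{pm^2/2}\,S(\bL,pm+N_-)$ for every
$m\in\Z$.
\end{Thm}

The proof passes through vectors $\bL$ with entries equal to $-1$, so
we first check that the sum makes sense for them.

\begin{Lemma}\label{lem:finite}
Let $\bL\ge-1$. In each nonzero term of \eqref{eq:chi}, all $P_b$ are
nonnegative, $n_1,\dots,n_{p-1}$ are nonnegative, and $n_+$, $n_-$ are
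not both negative. There are finitely many such terms.
\end{Lemma}

\begin{proof}
If $B(P,n)\ne0$, then $P\ge0$, and $n<0$ implies $P+n\le-1$. Put
$P_0=0$ and $P_p=P_++P_-$. For $0\le k\le p$ we have
\[
  P_k=\nu_k\Bigl(\bL-2\sum_{l<p}n_l\be_l-(n_++n_-)\be_p\Bigr).
\]
By \eqref{eq:inv}, a nonzero term therefore satisfies
\begin{align*}
  2(P_k+n_k)&=L_k+P_{k-1}+P_{k+1}\ge-1\qquad(1\le k<p),\\
  (P_++n_+)+(P_-+n_-)&=L_p+P_{p-1}\ge-1.
\end{align*}
The first line excludes $n_k<0$, and the second excludes $n_+$ and
$n_-$ being both negative. In particular $n_\pm\ge-|m|$. The
inequality $P_p\ge0$ now bounds every $n_b$ from above.
\end{proof}

\subsection{}
For $\bL\ge-1$ and $a,m\in\Z$, let $\bN$ be the vector attached to
$\bL$ with $N_-=a-pm$, and put
\[
  F_m(\bL,a)=q^{-pm^2/2}\chi_m(\bN).
\]
We must show that $F_m(\bL,a)=S(\bL,a)$ when $\bL\ge0$. Exchanging the
indices $+$ and $-$ gives
\begin{equation}\label{eq:sym}
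  F_m(\bL,a)=F_{-m}(\bL,|\bL|-a).
\end{equation}

\begin{Lemma}\label{lem:rec}
Let $1\le k\le p$, and let $\bL\ge-1$ have height at most $k$. Then
\begin{align}
  F_m(\bL+\be_k,a)&=F_m(\bL+\be_{k-1},a-1)+q^aF_{m+1}(\bL,a),
  \label{eq:rec1}\\
  F_m(\bL+\be_k,a)&=F_m(\bL+\be_{k-1},a)+q^{|\bL|+k-a}F_{m-1}(\bL,a-k).
  \label{eq:rec2}
\end{align}
\end{Lemma}

\begin{proof}
For a given $k$, \eqref{eq:rec2} follows from \eqref{eq:rec1} by
\eqref{eq:sym}.

Let $\epsilon_b$, $b\in I$, be the standard basis of $\Z^I$. Apply
\eqref{eq:pascal} to the factor $B(P_b,n_b)$ in \eqref{eq:chi}, and
replace $\bn$ by $\bn+\epsilon_b$ in the second resulting sum. We get
\begin{equation}\label{eq:chirec}
  \chi_m(\bN)=\chi_m(\bN-\epsilon_b)
  +q^{N_b-A_{bb}/2}\,\chi_{m-u_b}(\bN-\epsilon_bA),
\end{equation}
provided that Lemma~\ref{lem:finite} applies to the three sums.

Subtracting $\epsilon_-$ from $\bN$ changes $(\bL,N_-)$ by
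$(\be_{p-1}-\be_p,-1)$, and subtracting $\epsilon_-A$ changes it by
$(-\be_p,-p)$. So \eqref{eq:chirec} with $b=-$ is \eqref{eq:rec1} for
$k=p$. For $1\le k<p$, subtracting $\epsilon_k$ changes $(\bL,N_-)$ by
$(\be_{k-1}-2\be_k+\be_{k+1},0)$, and subtracting $\epsilon_kA$
changes it by $(-2\be_k,-k)$. So \eqref{eq:chirec} with $b=k$ says
that, for all $\bK\ge-1$,
\begin{equation}\label{eq:Qsys}
  F_m(\bK+2\be_k,a)=F_m(\bK+\be_{k-1}+\be_{k+1},a)
  +q^{\nu_k(\bK)+k}F_m(\bK,a-k).
\end{equation}

We now descend from $k+1$ to $k$. Let $\bL\ge-1$ have height at most
$k<p$, and put $\bK=\bL-\be_{k+1}$. Then $\bK\ge-1$ has height at most
$k+1$, and $\nu_k(\bK)+k=|\bK|+k+1=|\bL|$. Use in turn
\eqref{eq:rec1} for $k+1$ and $\bK+\be_k$, then \eqref{eq:Qsys}, then
\eqref{eq:rec2} for $k+1$ and $\bK$:
\begin{align*}
  F_m(\bL+\be_k,a)
  &=F_m(\bK+2\be_k,a-1)+q^aF_{m+1}(\bK+\be_k,a)\\
  &=F_m(\bL+\be_{k-1},a-1)\\
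  &\qquad+q^a\bigl(q^{|\bL|-a}F_m(\bK,a-k-1)+F_{m+1}(\bK+\be_k,a)\bigr)\\
  &=F_m(\bL+\be_{k-1},a-1)+q^aF_{m+1}(\bL,a).\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{lem:init}
We have $F_m(0,a)=\delta_{a,0}$.
\end{Lemma}

\begin{proof}
Write $\phi_m(a)=F_m(0,a)$. For $\bL=0$,
\[
  P_-=a-pn_+-\sum_kk\,n_k,\qquad P_+=-a-pn_--\sum_kk\,n_k.
\]
By Lemma~\ref{lem:finite}, a nonzero term has $pn_+\le a$ and
$pn_-\le-a$.

Let $a=0$. Then $n_\pm\le0$ and one of them is zero, which forces all
$n_k=0$. One term is left, with $\bn A\cdot\bn=pm^2$. Each of its
factors is $B(0,n)$ or $B(P,0)$ with $P\ge0$. Hence $\phi_m(0)=1$.

Let $a<0$. Then $n_+<0\le n_-$, so $\phi_m(a)=0$ for $m\ge0$.
Comparing \eqref{eq:rec1} with \eqref{eq:rec2} for $k=1$ and $\bL=0$,
we find
\[
  q^{1-a}\phi_{m-1}(a-1)=\phi_m(a-1)-\phi_m(a)+q^a\phi_{m+1}(a).
\]
If $\phi_m$ and $\phi_{m+1}$ vanish at all negative integers, the
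right side is zero for every $a\le0$, so the same is true of
$\phi_{m-1}$. Thus $\phi_m(a)=0$ for all $m$ and all $a<0$. The case
$a>0$ follows by \eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ferm}]
Compare Lemma~\ref{lem:init} and \eqref{eq:rec1} with
Lemma~\ref{lem:S}. Induction on $|\bL|$, for all $m$ and $a$ at once,
gives $F_m(\bL,a)=S(\bL,a)$ for $\bL\ge0$.
\end{proof}

\section{Dimensions and characters}\label{sec:main}

\begin{Thm}\label{th:dim}
Let $\bN^{i_1,j_1},\dots,\bN^{i_\ell,j_\ell}$ be elementary vectors
with sum $\bN$. For every $\bt\in\C^\ell$,
\[
  \dim\I_r[W(\bt)]=\sum_{m\in\Z}S(\bL,pm+N_--r)\big|_{q=1}.
\]
This number is the coefficient of $\I_r$ in the Verlinde product
$\prod_\beta(\I_{j_\beta}+\I_{j_\beta-1}+\dots+\I_{j_\beta-i_\beta})$.
The spaces $\I_r[W(\bt)]$ form a trivial vector bundle over the whole
of $\C^\ell$.
\end{Thm}

\begin{proof}
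Proposition~\ref{prop:rings} with $s=r-pm$ gives
\begin{equation}\label{eq:sum}
  \I_r[W(\bt)]\cong\bigoplus_{m\in\Z}R_{pm+N_--r}(\bt).
\end{equation}
By Proposition~\ref{prop:free}, this is the fibre at $\bt$ of a free
module of the stated rank. By \eqref{eq:count}, the rank counts the
tuples with $0\le m_\beta\le i_\beta$ and
$\sum_\beta(j_\beta-m_\beta)\equiv r\pmod p$, which is the Verlinde
coefficient.
\end{proof}

\begin{Thm}\label{th:char}
Let $\bN\in\Z^I$ have $\bL\ge0$. Put $\mathbf v=(p/2-r-1)\bu$ and
$\mathbf w=r\bu$. The character of $\I_r[W(\bN)]$ is equal to each of
the expressions
\begin{gather*}
  z^{-\frac rp}q^{\frac r{2p}(r-p+2)}
  \sum_{\bn\in\Z^I}z^{\bu\cdot\bn}\,
  q^{\frac12\bn A\cdot\bn+\mathbf v\cdot\bn}
  \prod_{b\in I}\qbin{(\bN+\bn-\bn A+\mathbf w)_b}{n_b}^+,\tag{i}\\
  z^{-\frac rp}q^{\frac r{2p}(r-p+2)}
  \sum_{m\in\Z}z^m\,q^{\frac p2(m^2+m)-(r+1)m}\,S(\bL,pm+N_--r).\tag{ii}
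\end{gather*}
In \textup{(i)} the coefficient of each power of $z$ is a finite sum.
\end{Thm}

\begin{proof}
Take $\bt=0$ in \eqref{eq:sum}. By \eqref{eq:weight}, the vector
$\ket{r-pm}$ has weight
\[
  z^{-\frac rp+m}\,q^{\frac r{2p}(r-p+2)+\frac p2(m^2+m)-(r+1)m}.
\]
By Proposition~\ref{prop:free}, the $m$-th summand contributes this
monomial times $S(\bL,pm+N_--r)$. This proves (ii).

The vector $\bN+\mathbf w$ has the same $\bL$ as $\bN$. The
coefficient of $z^m$ in the sum in (i) is
$q^{(p/2-r-1)m}\chi_m(\bN+\mathbf w)$. It is finite by
Lemma~\ref{lem:finite}, and by Theorem~\ref{th:ferm} it equals the
corresponding coefficient in (ii).
\end{proof}

The shorter sums of \cite[Corollary~6.4]{FLT} follow as well.

\begin{Cor}
Let $0\le d<p$, and suppose in addition that $N_k=N_++N_-$ for all
$k>d$. Then \textup{(i)} remains valid if the index set is reduced to
$\{+,-,1,\dots,d\}$ and $A_{+-}$ is replaced by $d+1-p$.
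\end{Cor}

\begin{proof}
Here $\bL$ has height at most $d+1$. The new matrix is
$A'+(p-d-1)\,\bu^{T}\bu$, where $A'$ is the matrix of
Section~\ref{sec:comb} with $d+1$ in place of $p$. On the terms with
$\bu\cdot\bn=m$, the added matrix contributes the factor
$q^{(p-d-1)m^2/2}$ and replaces $\bN$ by $\bN-(p-d-1)m\bu$.
Theorem~\ref{th:ferm} for $A'$ then gives the same coefficient of
$z^m$ as before.
\end{proof}

\begin{Rem}\label{rem:conv}
In \cite{FLT}, $\I_r^*$ is described both as $\I_r$ with reversed
modes and as the dual space. Proposition~3.4 and Theorem~6.3 there
correspond to the first description, which we have followed.
Proposition~3.3 and the definition of the numbers $d_{p,r}$ correspond
to the second.

Our proof covers the second as well. Identify the graded dual of $M_s$
with $M_{-s}$ so that $h_n$ is adjoint to $-pn\,\partial/\partial h_n$.
The transposes of $V(\pm\alpha,x)$ are then exactly the
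operators~\eqref{eq:G}. By Propositions~\ref{prop:rings}
and~\ref{prop:free}, the component dual to $M_s$ has coinvariants
$R_{N_-+s}(\bt)$, with Hilbert series $S(\bL,N_-+s)$ at $\bt=0$. This
equals $S(\bL,N_+-s)$ by \eqref{eq:sym} and Theorem~\ref{th:ferm}. So
in this convention Theorem~\ref{th:dim} holds with $r$ replaced by
$-r$ in the value of the dimension, which is then the number $d_{p,r}$
as defined in \cite{FLT}. Theorem~\ref{th:char} holds with $N_+$ and
$N_-$ exchanged in (i) and (ii).
\end{Rem}

\end{document}
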